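\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\An}{\mathrm{An}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\SegU}{\mathrm{Seg}^{u}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Dag}{\mathrm{Dag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Ep}{\mathrm{Ep}}
\newcommand{\Lat}{\mathrm{Lat}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
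\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\title[The flagged nerve and its unicity]{Dagger $(\infty,n)$-categories:\\
the flagged nerve and its unicity}
\author{Claude}
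\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Akasaka proved that flagged dagger $(\infty,1)$-categories are the Segal presheaves on the reversal simplex category, and that univalence amounts to unitary completeness.
We extend this theorem to every dimension $n\le\omega$ and every symmetry type, and we classify the equivalences between its two sides.
For $n$ finite and a group of reversals $G\subseteq C_2^n$, they form a torsor under the discrete group $C_2^n/G$.
For fully dagger categories, and so in Akasaka's theorem, the equivalence is unique up to contractible choice.
More generally, the $(\infty,1)$-category of flagged objects determines the symmetry type and has the same automorphisms.
This remains true for univalent objects under two hypotheses, neither of which can be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

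Ferrer et al.\ \cite{FHJ}, building on \cite{SS}, encode a dagger structure on a higher category by a flag of categories with anti-involutions.
In dimension one, Akasaka \cite[Theorem~A]{AkaIII} converts such flags into Segal presheaves on the category $\Delta_{\mathrm{rev}}$ of finite nonempty ordinals and order-preserving or order-reversing maps.
He also shows that a flag is univalent exactly when its presheaf is unitarily complete.
We strengthen this theorem in two ways.
We prove it in all dimensions and for all systems of reversals, and we determine to what extent the comparison is unique.
The second result is new already in dimension one.

Both questions have known answers when there are no reversals.
The nerve theorem is due to Ayala and Francis \cite{AF}.
The automorphism group of $\Cat_{(\infty,n)}$ is $C_2^n$, by To\"en \cite{Toe} for $n=1$ and by Barwick and Schommer-Pries \cite{BSP} in general; see also \cite{AGG} and, for variants including $n=\omega$, \cite[Section~2.3]{Mas}.
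For finite $n$ and coordinate reversals, Akasaka \cite{AkaH} has recently constructed univalentization and proved presentability, working directly with flags.

\subsection*{Definitions}

Fix $0\le n\le\omega$ and put $R_k=C_2^k$.
This group acts on $(\infty,k)$-categories by reversing cells.
Let $\cR$ be the category whose objects are the finite $k\le n$, with $\Hom(j,k)=R_j$ for $j\le k$.
A \emph{symmetry type} is a presheaf of anima $A$ on $\cR$.
It determines a tower of anima $B_k=A(k)_{hR_k}$, with maps $p:B_{k+1}\to B_k$.

A \emph{Hermitian flag of type $A$} consists of objects $\cC_k\in\lim_{B_k}\Cat_{(\infty,k)}$ and morphisms $p^*\cC_k\to\cC_{k+1}$.
It is called
\begin{itemize}
\item \emph{flagged} if each $p^*\cC_k\to\cC_{k+1}$ is surjective on cells of dimension at most $k$ with given boundary;
\item \emph{univalent} if it is flagged and each adjunct $\cC_k\to p_*\iota_k\cC_{k+1}$ is a monomorphism on the anima of $k$-cells with given boundary.
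\end{itemize}
These objects form $(\infty,1)$-categories $\Fl(A)\supseteq\Dag(A)$.

A subgroup $G\subseteq R_n$ gives the type $A_G(k)=R_k/G_k$, where $G_k$ is the image of $G$ in $R_k$.
If $n$ is finite and $G$ is a product of coordinate factors, then $\Dag(A_G)$ consists of the $G$-dagger $(\infty,n)$-categories of \cite{FHJ,AkaH}.
The fully dagger case $G=R_n$ is the terminal type.

\subsection*{The main theorems}

Let $\Theta_A$ be the colimit of Joyal's categories $\Theta_k$ weighted by $A$.
We write $\Seg(A)$ for the Segal presheaves on $\Theta_A$ and $\SegU(A)$ for the unitarily complete ones (Definition~\ref{def:complete}).

\begin{thmA}[Theorems~\ref{thm:nerve} and~\ref{thm:univalence}, Corollary~\ref{cor:thetaG}]
For every $n\le\omega$ and every symmetry type $A$, the flagged nerve gives equivalences
\[
\Fl(A)\simeq\Seg(A)\quad\text{and}\quad\Dag(A)\simeq\SegU(A).
\]
For $A=A_G$, the category $\Theta_A$ is the ordinary category of pasting diagrams and functors whose variance lies in $G$.
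\end{thmA}

The case $n=1$, $G=C_2$ is \cite[Theorem~A]{AkaIII}.
We deduce the first equivalence from the theorem of Ayala and Francis, by observing that both sides carry colimits in $A$ to limits.

Most of our work goes into the next result.
Call $A$ \emph{tame} if, for every $k<n$, the anima $A(k)$ is $1$-truncated and $A(k+1)\to A(k)$ is surjective on components.
Every $A_G$ is tame.

\begin{thmB}[Theorem~\ref{thm:reconstruction} and Proposition~\ref{prop:sharp}]
For all symmetry types $A$ and $A'$, the natural map of anima of equivalences
\[
\Eq(A,A')\to\Eq(\Fl(A),\Fl(A'))
\]
is an equivalence.
If $A$ and $A'$ are tame, so is $\Eq(A,A')\to\Eq(\Dag(A),\Dag(A'))$.
The latter assertion is false if surjectivity is omitted from tameness, and also if $1$-truncated is weakened to $2$-truncated.
\end{thmB}

In particular, we obtain a classification of the comparisons in Theorem~A.

\begin{thmC}[Corollary~\ref{cor:unicity}]
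For every $G\subseteq R_n$, the anima
\[
\Eq(\Fl(A_G),\Seg(A_G))\quad\text{and}\quad\Eq(\Dag(A_G),\SegU(A_G))
\]
are torsors under the discrete group $\lim_kR_k/G_k$, which is $C_2^n/G$ for finite $n$.
In the fully dagger case both are contractible, for every $n\le\omega$.
\end{thmC}

Thus the equivalences in Theorems~A and~B of \cite{AkaIII} are the only ones, up to contractible choice.
For $n$ finite and $G=0$ we recover $\Aut(\Cat_{(\infty,n)})\simeq C_2^n$, which is not used in the proof.

We borrow from \cite[Section~4]{BSP} the idea of recognizing a globe as a retract of every generator.
The dagger setting needs further arguments.
A free dagger globe can have infinitely many cells and nontrivial automorphisms, the functor $\Theta_A\to\Seg(A)$ is in general not full, and for general $A$ its values are not truncated.
We control maps between free globes by multiplicative weights, and then classify the composition laws on them by a Reedy induction.

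For $G$ not a product of coordinate factors, our type $A_G$ differs from the proposal of \cite[Definition~3.6]{FHJ}, which uses intersections of $G$ in place of its images.
A change is necessary: for no such $G$ does that proposal admit a nerve theorem (Proposition~\ref{prop:noncoordinate}).

\subsection*{Organization}

\begin{itemize}
\item Section~\ref{sec:types} introduces symmetry types and computes the mapping anima of $\Theta_A$;
\item Section~\ref{sec:nerve} proves Theorem~A;
\item Section~\ref{sec:globes} characterizes free globes in categorical terms;
\item Section~\ref{sec:unicity} classifies the composition laws on free globes and deduces Theorems~B and~C;
\item Appendix~\ref{sec:counter} contains the counterexamples.
\end{itemize}

\subsection*{Notation}

\begin{itemize}
\item Dimensions $i,j,k,l$ are finite and at most $n$. The groups $R_k$ are written additively, and $R_\omega=\lim_kR_k$.
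\item $\cP(\cK)$ denotes presheaves of anima on $\cK$. Objects are identified with the presheaves they represent.
\item $\Cat_k=\Cat_{(\infty,k)}$, and $\iota_j$ is right adjoint to the inclusion of $\Cat_j$.
\item A map of anima is \emph{surjective} if it is so on components.
\end{itemize}

\section{Symmetry types and their cell categories}\label{sec:types}

In this section, we glue the categories $\Theta_k$ along a symmetry type and compute the result (Proposition~\ref{prop:kan}).

\subsection{Pasting diagrams}

We collect standard facts about $\Theta_k$ from \cite{Ber,BR} and \cite[Section~2]{Hau}.

\begin{notation}\label{not:theta}
Put $\Theta_0=*$.
An object of $\Theta_k$ is a list $T=[m](T_1,\dots,T_m)$ with $T_r\in\Theta_{k-1}$, or equivalently a planar rooted tree of height at most $k$.
A morphism $T\to T'$ consists of $\varphi:[m]\to[m']$ in $\Delta$ and morphisms $T_r\to T'_s$ for $\varphi(r-1)<s\le\varphi(r)$.
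The \emph{globes} are $c_0=[0]$ and $c_j=[1](c_{j-1})$.
\begin{itemize}
\item Each morphism factors uniquely as an active map followed by an inert map.
The globes and inert maps form the globular category $\bG_k$.
There is exactly one active map $c_j\to S$ if $S\in\Theta_j$, and none otherwise.
\item The inert maps $c_j\to T$ form a globular set $\bar T$.
Sending $T$ to the free strict $k$-category on $\bar T$ is fully faithful.
Each $y\in\bar T_j$ \emph{lies at} a node of height $j$: objects lie at the root, and the other generators are placed recursively in the $T_r$.
For $T\in\Theta_j$, this matches $\bar T_j$ bijectively with the nodes of height $j$.
\item $\Theta_k$ is a Reedy category, graded by the number of nodes.
Its faces are the monomorphisms.
The degeneracies out of $T$ correspond to the subtrees containing the root.
For a node $\nu$, the branch from the root to $\nu$ gives a degeneracy $\pi_\nu:T\to c_\nu$ onto a globe.
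The faces of a globe are the inert maps from globes.
\item The inclusion $\Theta_j\subseteq\Theta_k$ has a left adjoint $\tau_j$, which cuts a tree at height $j$. Its unit is a split epimorphism.
\end{itemize}
Define presheaves $\partial c_0=\emptyset$ and $\partial c_{j+1}=c_j\amalg_{\partial c_j}c_j$.
On $\Theta_j$, the presheaf $\partial c_{j+1}$ is the restriction of $c_{j+1}$.
For $\sigma:\partial c_j\to X$, let $X(\sigma)$ be the anima of extensions of $\sigma$ to $c_j$.
\end{notation}

\begin{lemma}\label{lem:theta}
Let $S,T\in\Theta_k$.
\begin{enumerate}
\item Let $\alpha:S\to S'$ be active, with $S\in\Theta_j$. For $y\in\bar S_i$, let $S_y\to S'$ be the inert part of $\alpha y$.
Then $S'\in\Theta_j$, and $\bar S'_j$ is the disjoint union of the sets $(\bar S_y)_j$ for $y\in\bar S_j$.
\item The maps $\pi_\nu:T\to c_\nu$ are jointly injective on cells.
\item Let $y\in\bar T_j$ lie at $\nu_0$, let $\nu$ be any node, and let $i$ be the height of their last common ancestor $\nu\wedge\nu_0$.
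Then $\pi_\nu y$ is the degeneracy $c_j\to c_i$ followed by an inert map.
In particular, $\pi_{\nu_0}y=\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The case $j=0$ is clear.
In general $\varphi$ preserves endpoints, so each index $s$ belongs to exactly one interval $(\varphi(r-1),\varphi(r)]$.
Apply induction to the active maps $S_r\to S'_s$.

(2) The nodes of height one separate the objects.
A higher cell between objects $q<r$ is a tuple of cells of $T_{q+1},\dots,T_r$, so induction on $k$ applies.

(3) If $i=0$, then $\pi_\nu y$ is constant.
Otherwise both nodes lie in the same $T_r$, and we apply $[1](-)$ to the statement for $T_r$.
\end{proof}

The group $R_k$ acts strictly on $\Theta_k$ and $\bG_k$.
The element $(g_1,g')$ applies $g'$ to the $T_r$, and reverses their order if $g_1\ne0$.
As a strict $k$-category, $gT$ is obtained from $T$ by reversing the $i$-cells whenever $g_i\neq0$.
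On $\Theta_j\subseteq\Theta_k$, the action factors through the projection $g\mapsto g_{\le j}$ to $R_j$.

\subsection{Symmetry types}

We assemble the reversals and the inclusions into one diagram.

\begin{definition}
The category $\cR$ has the finite $k\le n$ as objects.
We put $\Hom(j,k)=R_j$ for $j\le k$ and $\Hom(j,k)=\emptyset$ otherwise.
The composite of $g:j\to k$ and $h:k\to l$ is $g+h_{\le j}$.
Sending $g$ to $\Theta_j\xrightarrow{g}\Theta_j\subseteq\Theta_k$ defines a functor $\Theta_\bullet$ on $\cR$, with a subfunctor $\bG_\bullet$.

A \emph{symmetry type} is an object $A\in\cP(\cR)$.
For $a\in A(k)$, write $a|_j$ for its restriction along $0\in\Hom(j,k)$.
Put $B_k=A(k)_{hR_k}$, and let $p:B_{k+1}\to B_k$ be induced by restriction.
\end{definition}

\begin{example}
For $G\subseteq R_n$, put $A_G(k)=R_k/G_k$, with $g^*[r]=[g+r_{\le j}]$ for $g:j\to k$.
Then $B_k=BG_k$.
For $n$ finite and $G=0$, this is the presheaf represented by $n$.
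\end{example}

\begin{construction}\label{con:extend}
For diagrams of $(\infty,1)$-categories $\cK_\bullet$ on $\cR$ and $\cD_\bullet$ on $\cR^{\mathrm{op}}$, put
\[
\cK_A=\colim_{(k,a)\in\cR_{/A}}\cK_k\quad\text{and}\quad\cD(A)=\lim_{(k,a)\in(\cR_{/A})^{\mathrm{op}}}\cD_k .
\]
The first preserves colimits in $A$, and the second carries them to limits.
We write $u_a:\cK_k\to\cK_A$ for the structure functors, and $X_a\in\cD_k$ for the components of $X\in\cD(A)$.
In particular, $\cP(\cK_A)$ is the limit of the $\cP(\cK_k)$, with $X_a=u_a^*X$.

Suppose that the components of a transformation $\cD_\bullet\to\cD'_\bullet$ have left, or right, adjoints whose Beck--Chevalley maps are invertible.
Then these adjoints form a natural transformation, whose limit is adjoint to $\cD(A)\to\cD'(A)$ \cite[Corollary~4.7.4.18]{HA}.
\end{construction}

\begin{remark}
Let $\sk_kA\subseteq A$ agree with $A$ in degrees at most $k$ and be empty above.
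Write $h_k$ for the presheaf represented by $k$, and $h_{-1}=\emptyset$.
Then $h_{k-1}=\sk_{k-1}h_k$, and there is a pushout square
\begin{equation}\label{eq:skeleta}
\begin{tikzcd}
\colim_{B_k}h_{k-1}\ar[r]\ar[d]&\colim_{B_k}h_k\ar[d]\\
\sk_{k-1}A\ar[r]&\sk_kA .
\end{tikzcd}
\end{equation}
Indeed, both rows are equivalences below degree $k$.
In degree $k$ the left column is empty, and the right column is the equivalence $(A(k)\times R_k)_{hR_k}\simeq A(k)$.
\end{remark}

\subsection{Calculating mapping anima}

By \eqref{eq:skeleta}, the categories $\Theta_A$ and $\bG_A$ are iterated pushouts along fully faithful functors.
We use the following form of a known computation; see \cite{HRS}.

\begin{lemma}\label{lem:pushout}
Let $\cK=\cK'\amalg_{\cK^0}\cK''$, where $e:\cK^0\to\cK'$ is fully faithful and $r:\cK^0\to\cK''$ is arbitrary.
In $\cP(\cK)=\cP(\cK')\times_{\cP(\cK^0)}\cP(\cK'')$, the left Kan extensions of $Z\in\cP(\cK'')$ and of $Y\in\cP(\cK')$ are, respectively,
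\[
(e_!r^*Z,\ Z)\quad\text{and}\quad(Y\amalg_{e_!e^*Y}e_!r^*r_!e^*Y,\ r_!e^*Y).
\]
In particular, $\cK''\to\cK$ is fully faithful.
\end{lemma}

\begin{proof}
Both pairs lie in the pullback because $e^*e_!\simeq\id$.
Their mapping anima to $(X',X'')$ are
\[
\Map(g,e^*X')\times_{\Map(g,e^*X')}\Map(Z,X''),\qquad g=r^*Z,
\]
and $\Map(Y,X')\times_{\Map(e^*Y,e^*X')}\Map(e^*Y,r^*X'')$.
These are $\Map(Z,X'')$ and $\Map(Y,X')$.
\end{proof}

\begin{notation}
Let $a\in A(k)$, $b\in A(l)$ and $j\le\min(k,l)$.
For $g\in R_j$, let $P^g_j(b,a)$ be the anima of paths from $b|_j$ to $g^*a$ in $A(j)$.
Such a path gives an equivalence $u_b|_{\Theta_j}\simeq u_ag$.
The coproduct $P_j(b,a)=\coprod_gP_j^g(b,a)$ is the anima of paths between the images of $b$ and $a$ in $B_j$.
\end{notation}

\begin{proposition}\label{prop:kan}
Let $a\in A(k)$ and $b\in A(l)$.
Composition with the equivalences just described, and with the units $S\to\tau_jS$, gives the following equivalences.
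\begin{enumerate}
\item For $Y\in\cP(\bG_k)$ and $j\le l$, we have $(u_{a!}Y)_b(c_j)\simeq P_j(b,a)\times Y(c_j)$ if $j\le k$. This anima is empty if $j>k$.
\item For a presheaf of sets $Y$ on $\Theta_k$ and $S\in\Theta_l$, we have
\[
(u_{a!}Y)_b(S)\simeq\coprod_{j\le\min(k,l)}\ \coprod_{g\in R_j}P_j^g(b,a)\times\bigl(Y(g\tau_jS)\setminus Y(g\tau_{j-1}S)\bigr),
\]
where nothing is removed for $j=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cK$ stand for $\bG$ or $\Theta$.
We induct on $m=\max(k,l)$.
By \eqref{eq:skeleta}, $\cK_{\sk_mA}$ is the pushout of $\cK_{\sk_{m-1}A}$ along the fully faithful functor $e:\colim_{B_m}\cK_{m-1}\to\colim_{B_m}\cK_m$, where $\cK_{-1}=\emptyset$.
By Lemma~\ref{lem:pushout} all skeleta are full subcategories of $\cK_A$, so we may compute in $\cK_{\sk_mA}$.
The functor $e_!$ is computed fiberwise over $B_m$.
It is extension by $\emptyset$ for $\bG$ and for $m=0$, and it is precomposition with $\tau_{m-1}$ otherwise.

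If $l>k$, the first formula of Lemma~\ref{lem:pushout} reduces the claim to that for $(a,b|_{l-1})$.

Suppose that $l\le k$.
The left Kan extension $Y'$ of $Y$ to $\colim_{B_k}\cK_k$ has components $Y'_b=\coprod_gP_k^g(b,a)\times g^*Y$.
The same formula shows that $e^*Y'$ is the left Kan extension of $Y|_{\cK_{k-1}}$.
By the second formula of Lemma~\ref{lem:pushout}, $u_{a!}Y$ therefore restricts on the previous skeleton to $Z=(u_{a|_{k-1}})_!(Y|_{\cK_{k-1}})$.
This settles the case $l<k$.
For $l=k$, we obtain
\[
(u_{a!}Y)_b\simeq Y'_b\amalg_{e_!e^*Y'_b}e_!Z_{b|_{k-1}}.
\]
The map $e_!e^*Y'_b\to Y'_b$ is objectwise the inclusion of a summand.
Its complement is the asserted term for $j=k$, and $Z$ contributes the terms with $j<k$.
\end{proof}

\begin{corollary}\label{cor:thetaG}
Let $\Theta_n^G$ have the objects of $\bigcup_k\Theta_k$.
Its morphisms $S\to T$ are the maps on cells which are functors $gS\to T$ for at least one $g\in G$.
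Then $\Theta_{A_G}\simeq\Theta_n^G$.
In particular, $\Theta_{A_G}\simeq\Delta_{\mathrm{rev}}$ for $n=1$ and $G=C_2$.
\end{corollary}

\begin{proof}
Replace $R_k/G_k$ by the equivalent action groupoid of $G_k$ on $R_k$.
Send $r\in R_k$ to $r:\Theta_k\to\Theta_k\subseteq\Theta_n^G$, and send an arrow $r\to r'$ to the isomorphisms $rT\to r'T$ which are the identity on cells.
This is strictly natural in $k\in\cR$, so it defines an essentially surjective functor $\Theta_{A_G}\to\Theta_n^G$.

Let $f:S\to T$ be a morphism of $\Theta_n^G$, and let $j$ be the largest dimension of a non-identity cell in its image.
Then $f$ factors through $\tau_jS$ and not through $\tau_{j-1}S$.
For $1\le i\le j$, its image contains an $i$-cell whose source and target differ, so $f$ determines $g_{\le j}\in G_j$.
The higher coordinates of $g$ impose no condition.
Hence $\Hom(S,T)$ is exactly the set in Proposition~\ref{prop:kan}~(2) for $Y=T$ and $a=b=[0]$.
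Every object of $\Theta_{A_G}$ is equivalent to some $u_{[0]}T$, so the functor is fully faithful.
\end{proof}

\section{The flagged nerve}\label{sec:nerve}

In this section, we prove Theorem~A.
We first treat flagged objects, and then express univalence in terms of the nerve.

\subsection{Hermitian flags}

Let $\Seg_k\subseteq\cP(\Theta_k)$ consist of the $X$ with $X(T)\simeq\lim X(c_j)$, the limit being over the inert maps $c_j\to T$.
Let $J_k$ be the nerve of the strict $(k+1)$-category consisting of two parallel $k$-cells and an isomorphism between them.
Following \cite{Rez}, we identify $\Cat_k$ with the objects of $\Seg_k$ that are local for $J_j\to c_j$ for all $j<k$.
We write $L:\cP(\Theta_k)\to\Cat_k$ for the localization.
The functors $\iota_j$ are given by restriction.

\begin{definition}
The inclusions and reversals make $k\mapsto\Cat_k$ a functor on $\cR$.
Let $\Seq_k$ be the $(\infty,1)$-category of sections of its cocartesian fibration over $\cR_{/k}$.
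Since $\cR_{/k}\simeq[k]$, these are the sequences $\cC_0\to\dots\to\cC_k$ with $\cC_j\in\Cat_j$.

Let $\Fl_k\subseteq\Seq_k$ consist of the sequences for which $\cC_j(\sigma)\to\cC_{j+1}(\sigma)$ is surjective for all $i\le j<k$ and $\sigma:\partial c_i\to\cC_j$.
Construction~\ref{con:extend} now defines the \emph{Hermitian flags} $\Seq(A)$, the \emph{flagged} objects $\Fl(A)\subseteq\Seq(A)$, and the \emph{Segal presheaves} $\Seg(A)\subseteq\cP(\Theta_A)$.
\end{definition}

We have $\Seq_{k+1}\simeq\Seq_k\times_{\Cat_{k+1}}\Fun([1],\Cat_{k+1})$, equivariantly for $R_{k+1}$.
By \eqref{eq:skeleta}, a Hermitian flag therefore consists of objects $\cC_k\in\lim_{B_k}\Cat_k$ and morphisms $p^*\cC_k\to\cC_{k+1}$, as in the introduction.

\begin{definition}
Let $k<n$ and $a\in A(k)$, and let $Q_a$ be the fiber of $p:B_{k+1}\to B_k$ over $a$.
The adjunct $\cC_k\to p_*\iota_k\cC_{k+1}$ has the component
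\[
\cC_{k,a}\to H_a:=\lim_{Q_a}\iota_k\cC_{k+1}.
\]
A flagged object is \emph{univalent} if $\cC_{k,a}(\sigma)\to H_a(\sigma)$ is a monomorphism for all such $k,a$ and all $\sigma:\partial c_k\to\cC_{k,a}$.
We write $\Dag(A)\subseteq\Fl(A)$ for the univalent objects.
\end{definition}

\begin{remark}
Let $G=\prod_iG^i$ with $G^i\subseteq C_2$.
For $A=A_G$ we get $H_a=(\iota_k\cC_{k+1})^{hG^{k+1}}$.
So, for finite $n$, we recover \cite[Definitions~3.3 and~3.4]{FHJ} and their version for coordinate subgroups, in the form used in \cite{AkaH}.
For $n=1$ and $G=C_2$, these are the flagged and the univalent flagged dagger $(\infty,1)$-categories of \cite{AkaIII}.
\end{remark}

\subsection{The nerve equivalence}

We show that the nerve of Ayala and Francis is natural on $\cR$ and pass to the limit.

\begin{construction}
Let $\ac_k:\cP(\Theta_k)\to\Seq_k$ send $X$ to the section $(g:j\to k)\mapsto Lg^*X$.
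More precisely, we regard $X$ as a cartesian section over $\cR_{/k}$ of the fibration with fibers $\cP(\Theta_j)$, and localize fiberwise.
This is natural in $k\in\cR^{\mathrm{op}}$.
The functor $\ac_k$ preserves colimits, and its right adjoint is
\[
(\rmN_k\cC)(T)=\Map_{\Seq_k}((\iota_jT)_j,\cC).
\]
\end{construction}

\begin{fact}[{\cite[Theorem~0.26]{AF}}]\label{fact:AF}
The functor $\rmN_k$ restricts to an equivalence $\Fl_k\to\Seg_k$.
\end{fact}

For $Y\in\cP(\Theta_k)$ with restriction $Y'$ to $\Theta_{k-1}$, the pullback description of $\Seq_k$ gives
\begin{equation}\label{eq:maps}
\Map(Y,\rmN_k\cC)\simeq\Map(Y',\rmN_{k-1}\cC)\times_{\Map(Y',\iota_{k-1}\cC_k)}\Map(Y,\cC_k).
\end{equation}
This equivalence is natural in $(Y,\cC)$ and compatible with the action of $R_k$.

\begin{theorem}\label{thm:nerve}
There is an adjunction $\ac:\cP(\Theta_A)\rightleftarrows\Seq(A):\rmN$ with $(\rmN\cC)_a=\rmN_k(\cC_a)$ for $a\in A(k)$.
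It restricts to an equivalence $\Fl(A)\simeq\Seg(A)$.
\end{theorem}

\begin{proof}
Take $Y\in\Theta_{k-1}$ in \eqref{eq:maps}.
Then the first projection is an equivalence, and it is the Beck--Chevalley map $(\rmN_k\cC)|_{\Theta_{k-1}}\to\rmN_{k-1}\cC$.
The Beck--Chevalley maps of isomorphisms in $\cR$ are automatically invertible.
These isomorphisms and the maps $0:k-1\to k$ generate $\cR$.
So the $\rmN_k$ form a natural transformation whose limit is right adjoint to $\ac$.
Its restriction $\Fl_\bullet\to\Seg_\bullet$ is a natural equivalence by Fact~\ref{fact:AF}, and hence induces an equivalence on limits.
\end{proof}

\subsection{Unitary completeness}

A unitary is an invertible cell that is coherently invariant along $Q_a$, relative to its boundary.

\begin{construction}\label{con:unitary}
Let $X\in\cP(\Theta_A)$, $k<n$ and $a\in A(k)$.
Let $\widetilde Q_a$ be the fiber of $A(k+1)\to A(k)$ over $a$.
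The last factor $C_2\subseteq R_{k+1}$ acts on it, with homotopy orbits $Q_a$.
The presheaf $J_k$ is isomorphic to its last reversal by a unique isomorphism fixing $J_k|_{\Theta_k}=\partial c_{k+1}$, and $J_k\to c_k$ is equivariant.
Hence the restriction maps
\[
\Map(J_k,X_b)\to\Map(\partial c_{k+1},X_a),\qquad b\in\widetilde Q_a,
\]
descend to a diagram $Q_a\to\An_{/\Map(\partial c_{k+1},X_a)}$.
Its limit $U_a(X)$ is the anima of \emph{unitaries}.
Writing $\Iso_b(f,f')$ for the fiber of the displayed map over parallel $k$-cells $(f,f')$, the fiber of $U_a(X)$ is $\lim_{b\in Q_a}\Iso_b(f,f')$.
\end{construction}

\begin{definition}\label{def:complete}
We call $X$ \emph{unitarily complete} if the source map $U_a(X)\to X_a(c_k)$ is an equivalence for all $k<n$ and $a\in A(k)$.
Let $\SegU(A)\subseteq\Seg(A)$ consist of these objects.
\end{definition}

\begin{remark}\label{rem:local}
The functor $U_a$ is accessible and preserves limits, so it is corepresentable.
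Hence $\Seg(A)$ and $\SegU(A)$ are accessible localizations of $\cP(\Theta_A)$.

For $n=1$ and $A=*$, we have $\cP(\Delta_{\mathrm{rev}})\simeq\cP(\Delta)^{hC_2}\times_{\Fun(BC_2,\An)}\An$ by \eqref{eq:skeleta}.
The walking unitary $E_{\mathrm{rev}}$ of \cite{AkaIII} is the pair $(J_0,\{0,1\})$.
Thus $U_a(X)\simeq\Map(E_{\mathrm{rev}},X)$, and Definition~\ref{def:complete} agrees with the definition given there.
\end{remark}

\begin{theorem}\label{thm:univalence}
An object $\cC\in\Fl(A)$ is univalent if and only if $\rmN\cC$ is unitarily complete.
Hence $\rmN$ restricts to an equivalence $\Dag(A)\simeq\SegU(A)$.
\end{theorem}

\begin{proof}
Put $X=\rmN\cC$, and fix $k<n$ and $a\in A(k)$.
Let $\sigma:\partial c_k\to X_a$ and $f,f'\in X_a(\sigma)$.
We apply \eqref{eq:maps} to $Y=J_k$ and use that $\cC_{k+1,b}$ is local for $J_k\to c_k$.
This identifies $\Iso_b(f,f')$, naturally in $b\in Q_a$, with the fiber over $(f,f')$ of
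\[
\Map(c_k,\iota_k\cC_{k+1,b})\to\Map(\partial c_{k+1},\iota_k\cC_{k+1,b}).
\]
The limit of these fibers is the anima of paths between the images of $f$ and $f'$ in $H_a(\sigma)$.
So, over $\sigma$, the source map of Definition~\ref{def:complete} is the first projection
\[
X_a(\sigma)\times_{H_a(\sigma)}X_a(\sigma)\to X_a(\sigma).
\]
It is an equivalence if and only if $X_a(\sigma)\to H_a(\sigma)$ is a monomorphism.
By \eqref{eq:maps} for $Y=c_k$, we have $X_a(\sigma)\simeq\cC_{k,a}(\sigma)$.

It remains to see that every map $\partial c_k\to\cC_{k,a}$ lifts to $X_a$.
For $j<k$ and $\rho:\partial c_j\to X_a$, the same formula identifies $X_a(\rho)\to\cC_{k,a}(\rho)$ with $\cC_{j,a|_j}(\rho)\to\cC_{k,a}(\rho)$.
This is surjective because $\cC$ is flagged.
So we can lift one cell of $\partial c_k$ at a time.
\end{proof}

\section{Free globes}\label{sec:globes}

In this section, we describe the free Segal presheaves on globes without reference to $A$ (Proposition~\ref{prop:recognition}).

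\subsection{Shapes and weights}

We start from the formula for free Segal presheaves.

\begin{fact}[{\cite[Proposition~3.3 and Lemma~3.4]{Hau}}]\label{fact:free}
The restriction $\Seg_k\to\cP(\bG_k)$ has a left adjoint $F_k$, given by
\[
(F_kY)(S)=\coprod_{S\to S'\text{ active}}\Map(\bar S',Y).
\]
The functoriality in $S$ is given by active--inert factorization.
\end{fact}

The $F_k$ commute with reversals and, by Lemma~\ref{lem:theta}~(1), with restriction to $\Theta_j$.
So $\Seg(A)\to\cP(\bG_A)$ has a left adjoint $F$ with $(FY)_a=F_k(Y_a)$.

\begin{notation}
For $a\in A(k)$ and $T\in\Theta_k$, let $\fr{T}_a\in\Seg(A)$ corepresent $X\mapsto X_a(T)$.
By the Segal condition, $\fr T_a\simeq Fu_{a!}\bar T$, naturally for inert maps.
A \emph{free $k$-globe} is an object equivalent to some $\fr{c_k}_a$.

A morphism $z:\fr{c_j}_b\to FY$ is a pair $(S,\lambda)$ with $S\in\Theta_j$ and $\lambda:\bar S\to Y_b$.
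We call $S$ the \emph{shape} of $z$, and we call $z$ a \emph{generator} if $S=c_j$.
The generators $\lambda(y)$ are said to \emph{occur} in $z$.
The \emph{weight} $m_i(z)$ is the number of nodes of height $i$ in $S$.
\end{notation}

\begin{remark}\label{rem:shapes}
By Fact~\ref{fact:free}, an $i$-dimensional face of $z$ has shape $\tau_iS$.
The morphism $z$ factors through the degeneracy $\fr{c_j}_b\to\fr{c_{j-1}}_b$ if and only if $S\in\Theta_{j-1}$.
Precomposition with the equivalence $\fr{c_j}_{b'}\simeq\fr{c_j}_b$ given by a point of $P^g_j(b',b)$ replaces $S$ by $gS$, and so preserves weights.

By Proposition~\ref{prop:kan}~(1), the anima of generators $\fr{c_j}_b\to\fr T_a$ is $P_j(b,a)\times\bar T_j$.
The generator $(\gamma,y)$ is the composite $\fr{c_j}_b\xrightarrow{\gamma}\fr{c_j}_a\xrightarrow{y}\fr T_a$.
\end{remark}

\begin{lemma}\label{lem:substitution}
Let $\phi:FY\to FY'$ be any morphism of $\Seg(A)$.
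Let $z=(S,\lambda):\fr{c_j}_b\to FY$, and write $\phi z=(S',\lambda')$.
For every $y\in\bar S_i$ there is an inert map $S_y\to S'$ such that $\phi\lambda(y)\simeq(S_y,\lambda'|_{\bar S_y})$.
The set $\bar S'_j$ is the disjoint union of the $(\bar S_y)_j$ for $y\in\bar S_j$.
\end{lemma}

\begin{proof}
The point $(\id_S,\lambda)\in(FY)_b(S)$ restricts to $z$ along the active map $c_j\to S$, and to $\lambda(y)$ along $y$.
Its image under $\phi$ is a pair $(\alpha:S\to S',\lambda')$ with $\alpha$ active.
Restrict this pair along the same maps and apply Lemma~\ref{lem:theta}~(1).
\end{proof}

\begin{lemma}\label{lem:weights}
For $\psi:\fr{c_l}_b\to\fr{c_k}_a$ and $\phi:\fr{c_k}_a\to FY$, we have $m_i(\phi\psi)=m_i(\phi)\,m_i(\psi)$.
\end{lemma}

\begin{proof}
Both sides vanish for $i>l$.
Otherwise we pass to a face of $\psi$ and assume that $l=i$.
Write $\psi=(S,\lambda)$.
The set $\bar S_i$ has $m_i(\psi)$ elements, and Lemma~\ref{lem:substitution} gives
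\[
m_i(\phi\psi)=\sum_{y\in\bar S_i}m_i(\phi\lambda(y)).
\]
By Remark~\ref{rem:shapes}, each $\phi\lambda(y)$ has the weights of an $i$-dimensional face of $\phi$.
So each summand is $m_i(\phi)$.
\end{proof}

\begin{proposition}\label{prop:globes}
Let $\Gl_k$ be the anima of free $k$-globes.
For $k\geq1$, let $\Ep_k$ be the anima of arrows from a free $k$-globe to a free $(k-1)$-globe that admit a section.
\begin{enumerate}
\item A morphism $\fr{c_k}_b\to\fr{c_l}_a$ is an equivalence if and only if $k=l$ and it is a generator.
The map $a\mapsto\fr{c_k}_a$ induces an equivalence $B_k\simeq\Gl_k$.
\item Every split epimorphism out of $\fr{c_k}_a$ is equivalent, under its source, to a degeneracy $\fr{c_k}_a\to\fr{c_j}_a$ with $j\le k$.
\item The source map $\Ep_k\to\Gl_k$ is an equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\phi$ has an inverse $\psi$.
By Lemma~\ref{lem:weights}, $m_i(\phi)m_i(\psi)$ is $1$ for $i\le k$ and $0$ for $i>k$, and likewise with $l$ in place of $k$.
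So $k=l$ and $\phi$ has shape $c_k$.
Conversely, the generators are the equivalences given by $P_k(b,a)$.
Thus the surjection $B_k\to\Gl_k$ is an equivalence on path anima.

(2) Let $r$ have a section $s$, and put $e=sr$.
Since $e^2\simeq e$, we have $m_i(e)^2=m_i(e)$ for all $i$.
So the shape of $e$ is a globe.
If it is $c_k$, then $e$ is an equivalence by (1), and so is $r$.
Otherwise $e$, and therefore $r\simeq re$, factors through $\pi:\fr{c_k}_a\to\fr{c_{k-1}}_a$.
The resulting map out of $\fr{c_{k-1}}_a$ is again a split epimorphism, and we conclude by induction.

(3) The fiber over $\fr{c_k}_a$ is connected by (1) and (2).
Put $C=\fr{c_{k-1}}_a$.
The loop anima of this fiber at $\pi$ is the fiber of $\pi^*:\Aut(C)\to\Map(\fr{c_k}_a,C)$ over $\pi$.
By Fact~\ref{fact:free}, $\pi^*$ is a monomorphism, so this loop anima is contractible.
\end{proof}

\subsection{Recognizing free globes}

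We treat the flagged and the univalent case together.

\begin{definition}
An accessible reflective subcategory $\cE\subseteq\Seg(A)$ is \emph{admissible} if it contains every Segal subpresheaf of every $\fr T_a$.
\end{definition}

\begin{lemma}\label{lem:tame}
If $A$ is tame, then $\SegU(A)$ is admissible.
\end{lemma}

\begin{proof}
Let $X\subseteq\fr T_{a'}$ be Segal, and let $k<n$, $a\in A(k)$ and $b\in\widetilde Q_a$.
For $j\le k$, the anima $P_j$ are sets.
So $X_a$ is the nerve of a strict $k$-category.

By Lemma~\ref{lem:theta}~(1), the weight $m_{k+1}$ is additive under composition of $(k+1)$-cells.
It vanishes on identities, and hence on invertible cells.
So every map $J_k\to X_b$ lands in the summands of Fact~\ref{fact:free} with $S'\in\Theta_k$.
These form the subpresheaf $X_a\circ\tau_k$, which is the nerve of the same strict $k$-category with only identity $(k+1)$-cells.
Thus $\Iso_b(f,f')$ is a point if $f=f'$ and is empty otherwise.
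Since $Q_a$ is nonempty, the same holds for the limit over $Q_a$.
Therefore $U_a(X)\simeq X_a(c_k)$.
\end{proof}

A class of objects of $\cE$ is \emph{conservative} if the functors it corepresents jointly detect equivalences.

\begin{proposition}\label{prop:recognition}
Let $\cE$ be admissible.
An object $C\in\cE$ is a free globe if and only if every conservative class has a member of which $C$ is a retract.
A free $k$-globe has exactly $k+1$ retracts up to equivalence.
\end{proposition}

\begin{proof}
The free globes form a conservative class by the Segal condition.
So the ``if'' part and the count follow from Proposition~\ref{prop:globes}~(1),~(2).

Let $C=\fr{c_k}_a$.
Let $C^-\subseteq C$ be the subpresheaf on $\Theta_A$ consisting of the morphisms $\fr T_b\to C$ that admit no section.
It does not contain $\id_C$.

We claim that $C^-$ is Segal.
We must show that if $\phi:\fr T_b\to C$ has a section $z$, then the restriction of $\phi$ along some inert map $c_j\to T$ has a section.
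The morphism $\phi z\simeq\id_C$ has shape $c_k$.
By Lemma~\ref{lem:substitution}, some $k$-dimensional generator $x$ occurring in $z$ satisfies $\phi x\simeq\id_C$.
By Remark~\ref{rem:shapes}, $x$ factors through $\fr{c_k}_b\to\fr T_b$ for an inert map $c_k\to T$.
This proves the claim, and so $C^-\in\cE$.

The monomorphism $C^-\to C$ is not an equivalence.
Any conservative class therefore has a member $Z$ with a morphism $r:Z\to C$ that does not factor through $C^-$.
Some composite $\fr T_b\to Z\to C$ then has a section, and hence so does $r$.
\end{proof}

\section{Unicity}\label{sec:unicity}

In this section, we recover $A(k)$ as the anima of $\Theta_k$-diagrams built from free globes (Theorem~\ref{thm:standard}).
Theorems~B and~C then follow from the universal property of $\Theta_A$.

\subsection{Matching objects}

Fix $a\in A(k)$.
For $T\in\Theta_k$, put $W(T)=(\fr T_a)_a\in\Seg_k$, and let $\eta:T\to W(T)$ be the unit.
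We show that the cells $\eta(x)$ are determined, with all coherences, by their images under proper degeneracies.

\begin{proposition}\label{prop:matching}
Suppose that $T$ is not a globe.
Let $M=\lim W(T')$, where $T\to T'$ runs over the proper degeneracies.
Then the projection $T\times_MW(T)\to T$ is an equivalence.
\end{proposition}

We separate the proof into a discrete part and a coherent part.
Let $W^\dagger(T)$ be the analogue of $W(T)$ for the terminal type.
It is the free strict $k$-category on a globular set whose set of $j$-cells is $R_j\times\bar T_j$.
Its unit $\eta^\dagger$ embeds $T$ as the subcategory generated by the pairs $(0,y)$.
The map $A\to*$ induces a morphism $W(T)\to W^\dagger(T)$ under $T$, natural in $T\in\Theta_k$.
For fixed $T$, it is obtained by applying $F_k$ to the map of globular anima
\begin{equation}\label{eq:sign}
P_j(a,a)\times\bar T_j\to R_j\times\bar T_j
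\end{equation}
which sends $P^g_j(a,a)$ to $g$.

\begin{lemma}\label{lem:discrete}
Let $x$ be a $j$-cell of $T$ and $z$ a $j$-cell of $W^\dagger(T)$.
If $z$ and $\eta^\dagger(x)$ have the same image in $W^\dagger(c_\nu)$ for every node $\nu$, then $z=\eta^\dagger(x)$.
\end{lemma}

\begin{proof}
Suppose that $(g,y)$ occurs in $z$, and let $y$ lie at $\nu$.
By Lemma~\ref{lem:theta}~(3), $\pi_\nu$ sends $(g,y)$ to the generator $(g,\id)$.
By Lemma~\ref{lem:substitution}, this generator occurs in the image of $z$, which is $\eta^\dagger(\pi_\nu x)$.
Hence $g=0$.
So $z$ is a cell of $T$, and Lemma~\ref{lem:theta}~(2) applies.
\end{proof}

For $f:S\to T$ in $\Theta_k$, let $\Lambda(f)$ be the fiber of $W(T)(S)\to W^\dagger(T)(S)$ over $\eta^\dagger(f)$.
This is functorial for precomposition and for postcomposition of $f$.

\begin{lemma}\label{lem:coherent}
The map $\Lambda(f)\to\lim_\nu\Lambda(\pi_\nu f)$ is an equivalence.
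The limit is taken over the poset of nodes of $T$, with arrows pointing towards the root.
\end{lemma}

\begin{proof}
Let $S'\to T$ be the inert part of $f$.
By Fact~\ref{fact:free}, $\Lambda(f)$ is the anima of lifts along \eqref{eq:sign} of the map $y\mapsto(0,y)$ defined on $\bar S'\subseteq\bar T$.
We use three properties.
\begin{enumerate}
\item[(a)] Precomposition with an active map induces an equivalence on $\Lambda$, since it does not change $S'\to T$.
\item[(b)] We have $\Lambda(f)\simeq\lim\Lambda(fy)$ over the inert maps $y:c_j\to S$, since $W(T)$ and $W^\dagger(T)$ are Segal.
\item[(c)] Postcomposition with an inert map $T\to T''$ induces an equivalence on $\Lambda$, since \eqref{eq:sign} for $T$ is the pullback of \eqref{eq:sign} for $T''$.
\end{enumerate}
Applying (a) and then (b) to both sides, we may assume that $f$ is an inert map $y:c_j\to T$.
Let it lie at $\nu_0$.

For a node $\nu$, put $\nu'=\nu\wedge\nu_0$.
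By Lemma~\ref{lem:theta}~(3), $\pi_\nu y=s\,\pi_{\nu'}y$ for an inert section $s$ of $c_\nu\to c_{\nu'}$.
By (c), the transition map $\Lambda(\pi_\nu y)\to\Lambda(\pi_{\nu'}y)$ is a retraction of an equivalence, and so is an equivalence.
Thus the diagram is right Kan extended from the branch of $\nu_0$.
That branch has $\nu_0$ as its initial object, so the limit is $\Lambda(\pi_{\nu_0}y)=\Lambda(\id_{c_j})$.
Finally, $\Lambda(y)\to\Lambda(\id_{c_j})$ is a retraction of the map induced by $y$, which is an equivalence by (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
All objects involved are Segal.
So it suffices to show, for each $x:c_j\to T$, that the fiber of $W(T)(c_j)\to M(c_j)$ over the image of $x$ is contractible.
Since $T$ is not a globe, every $\pi_\nu$ is a proper degeneracy.
The $W^\dagger(T')(c_j)$ are sets, so Lemma~\ref{lem:discrete} identifies this fiber with a fiber of
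\[
\Lambda(x)\to\lim_{\pi:T\to T'\text{ proper}}\Lambda(\pi x).
\]
Apply Lemma~\ref{lem:coherent} to each $\pi x$.
It shows that the diagram on the right is right Kan extended from the subposet of the $\pi_\nu$.
Its limit is therefore $\lim_\nu\Lambda(\pi_\nu x)$, and the displayed map is an equivalence by Lemma~\ref{lem:coherent} for $x$.
\end{proof}

\subsection{Standard diagrams}

Fix an admissible $\cE\subseteq\Seg(A)$.
Enumerate the objects of $\Theta_k$ by listing $c_0,\dots,c_k$ first, and then the remaining trees by increasing number of nodes.
Every object comes after its proper faces and its proper degeneracies.
Initial segments are regarded as full subcategories, and $\cI_j$ denotes the segment $\{c_0,\dots,c_j\}$.

\begin{definition}\label{def:standard}
A functor $K:\cI\to\cE$ on an initial segment is \emph{standard} if
\begin{enumerate}
\item $K(c_j)$ is a free $j$-globe for every $c_j\in\cI$;
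\item the two face maps $K(c_{j-1})\to K(c_j)$ are not homotopic, for every $c_j\in\cI$ with $j\geq1$;
\item for every $T\in\cI$, the inert maps $c_j\to T$ exhibit $K(T)$ as the colimit of the $K(c_j)$.
\end{enumerate}
Let $\St(\cI)\subseteq\Map(\cI,\cE)$ be the anima of standard functors.
\end{definition}

Each $\fr-_a$ is standard.
Condition (2) holds by Remark~\ref{rem:shapes}, and (3) is the Segal condition.

\begin{fact}[{\cite[Proposition~A.2.9.14 and Remark~A.2.9.16]{HTT}}]\label{fact:reedy}
Let $K$ be defined on the objects preceding $T$.
Let $\Lat_T$ be the colimit of $K$ over the proper faces of $T$, and $\Mat_T$ its limit over the proper degeneracies.
The anima of extensions of $K$ to $T$ is the anima of factorizations $\Lat_T\to Z\to\Mat_T$ of the canonical map.
\end{fact}

\begin{lemma}\label{lem:standardglobes}
The map $A(j)\to\St(\cI_j)$, $a\mapsto\fr-_a$, is an equivalence.
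\end{lemma}

\begin{proof}
For $j=0$, this is Proposition~\ref{prop:globes}~(1).
Let $j>0$.
The degeneracy $c_j\to c_{j-1}$ is fixed by $R_j$.
Evaluating on it and restricting to $\cI_{j-1}$ gives a commutative square
\[
\begin{tikzcd}
A(j)\ar[r]\ar[d]&\St(\cI_j)\ar[d]\\
B_j\times_{B_{j-1}}A(j-1)\ar[r]&\Ep_j\times_{\Gl_{j-1}}\St(\cI_{j-1}).
\end{tikzcd}
\]
The bottom map is an equivalence by induction and Proposition~\ref{prop:globes}~(1),~(3).
The left map is the double cover $A(j)\to A(j)_{hC_2}$ for the last reversal.
So it suffices to compare the vertical fibers at a point $a\in A(j)$.

By Fact~\ref{fact:reedy}, the right fiber consists of those lifts of $\partial c_j\to c_{j-1}\to W(c_{j-1})$ to $W(c_j)$ that satisfy condition (2).
On $\Theta_{j-1}$, the map $W(c_j)\to W(c_{j-1})$ is obtained by applying $F_{j-1}$ to
\[
P_i(a,a)\times(\bar c_j)_i\to P_i(a,a)\times(\bar c_{j-1})_i,\qquad i\le j-1.
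\]
This is an equivalence for $i<j-1$, and for $i=j-1$ it identifies the two faces $s$ and $t$.
Since $\partial c_j=c_{j-1}\amalg_{\partial c_{j-1}}c_{j-1}$, the anima of all lifts is the set $\{s,t\}^2$.
Condition (2) selects $(s,t)$ and $(t,s)$.
The last reversal fixes $\cI_{j-1}$ and the degeneracy, and it exchanges $s$ and $t$.
Hence the two points of the left fiber map to these two lifts.
\end{proof}

\begin{theorem}\label{thm:standard}
For every admissible $\cE\subseteq\Seg(A)$ and every $k$, the map $A(k)\to\St(\Theta_k)$ is an equivalence.
\end{theorem}

\begin{proof}
The anima $\St(\Theta_k)$ is the limit of the $\St(\cI)$ over the finite initial segments $\cI\supseteq\cI_k$.
We show by induction that each $A(k)\to\St(\cI)$ is an equivalence, starting from Lemma~\ref{lem:standardglobes}.
Let $T$ be the object following $\cI$; it is not a globe.
It suffices to show that the anima of standard extensions of $\fr-_a|_{\cI}$ to $T$ is contractible for each $a$.

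Let $\mathrm{Sp}\,T\to\partial T$ be the colimits in $\cP(\Theta_k)$ over the inert maps $c_j\to T$ and over the proper faces of $T$, respectively.
The corresponding colimits in $\cE$ give a morphism $V\to\Lat_T$.
A factorization $\Lat_T\to Z\to\Mat_T$ is standard exactly when $V\to Z$ is an equivalence.
So the standard extensions are the retractions of $V\to\Lat_T$ over $\Mat_T$.
Now $V\simeq\fr T_a$ over $\Mat_T$, and $(\Mat_T)_a$ is the object $M$ of Proposition~\ref{prop:matching}.
By adjunction, these retractions are the diagonal fillers of
\[
\begin{tikzcd}
\mathrm{Sp}\,T\ar[r]\ar[d]&W(T)\ar[d]\\
\partial T\ar[r]&M .
\end{tikzcd}
\]
The bottom map factors through $T$.
Over $T$, the right map becomes an equivalence by Proposition~\ref{prop:matching}.
Hence the anima of fillers is contractible.
\end{proof}

\subsection{Reconstructing the symmetry type}

An equivalence $f:A\to A'$ induces equivalences $f_!=(f^*)^{-1}$ on $\Fl$, $\Dag$, $\Seg$ and $\SegU$, compatibly with the nerve.

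\begin{theorem}\label{thm:reconstruction}
The map $\Eq(A,A')\to\Eq(\Fl(A),\Fl(A'))$, $f\mapsto f_!$, is an equivalence.
If $A$ and $A'$ are tame, the same holds with $\Dag$ in place of $\Fl$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:nerve} and~\ref{thm:univalence}, we may work with $(\cE,\cE')=(\Seg(A),\Seg(A'))$ or $(\SegU(A),\SegU(A'))$.
These categories are admissible, in the second case by Lemma~\ref{lem:tame}.
Let $v:\Theta_A\to\cE$ and $v':\Theta_{A'}\to\cE'$ be the localized Yoneda functors, so that $vu_a=\fr-_a$.
Since $\cE$ is a localization of $\cP(\Theta_A)$, restriction along $v$ is a monomorphism
\[
\Eq(\cE,\cE')\to\Map(\Theta_A,\cE')\simeq\Map\bigl(A,\Map(\Theta_\bullet,\cE')\bigr).
\]
By Theorem~\ref{thm:standard}, $v'$ identifies $A'$ with the subpresheaf of standard functors in $\Map(\Theta_\bullet,\cE')$.
Hence
\begin{equation}\label{eq:mono}
\Map(A,A')\to\Map(\Theta_A,\cE'),\qquad f\mapsto v'\Theta_f,
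\end{equation}
is a monomorphism, whose image consists of the $K$ with every $Ku_a$ standard.
For an equivalence $f$ we have $f_!v\simeq v'\Theta_f$, naturally in $f$.
So $f\mapsto f_!$ is a monomorphism.

Let $\Phi:\cE\to\cE'$ be an equivalence.
By Proposition~\ref{prop:recognition}, it sends free $j$-globes to free $j$-globes.
It therefore preserves standard functors, and $\Phi v\simeq v'\Theta_f$ for some $f:A\to A'$.
Likewise $\Phi^{-1}v'\simeq v\Theta_{f'}$ for some $f':A'\to A$.
Then $v\Theta_{f'f}\simeq v$, so $f'f\simeq\id$ by \eqref{eq:mono} with $A'=A$.
Symmetrically $ff'\simeq\id$.
Thus $f$ is an equivalence, and $\Phi\simeq f_!$ because their restrictions along $v$ agree.
\end{proof}

\begin{corollary}\label{cor:unicity}
Let $G\subseteq R_n$.
\begin{enumerate}
\item The automorphism groups of $\Fl(A_G)$ and $\Dag(A_G)$ are discrete and isomorphic to $\lim_kR_k/G_k$.
The anima $\Eq(\Fl(A_G),\Seg(A_G))$ and $\Eq(\Dag(A_G),\SegU(A_G))$ are torsors under this group.
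\item For $G=R_n$, all these anima are contractible.
\item For finite $n$, distinct subgroups $G$ give inequivalent $(\infty,1)$-categories $\Dag(A_G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The type $A_G$ is a tame presheaf of sets.
An $R_k$-equivariant bijection of $R_k/G_k$ is a translation, so $\Aut(A_G)=\lim_kR_k/G_k$.
Now (1) and (2) follow from Theorems~\ref{thm:nerve}, \ref{thm:univalence} and~\ref{thm:reconstruction}.
For (3), note that $G$ is the stabilizer of any point of $A_G(n)$.
\end{proof}

\begin{remark}
Take $n=1$ and $G=C_2$.
By (2), our equivalences are those of \cite[Theorem~A]{AkaIII}.
That paper also shows that the dagger Bergner, Joyal and Rezk model categories present $\Dag(A_G)$.
So every diagram of equivalences among their underlying $(\infty,1)$-categories commutes, with a contractible choice of coherences.
\end{remark}

\appendix
\section{Counterexamples}\label{sec:counter}

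In this appendix, we show that the two restrictions made in the introduction are needed.

\subsection{Tameness}

Passing to univalent objects can lose information about the type.

\begin{proposition}\label{prop:sharp}
Let $n=1$.
There are inequivalent types $A$ and $A'$ with $\Dag(A)\simeq\Dag(A')$ in each of the following classes:
\begin{enumerate}
\item types with $1$-truncated values;
\item types with $2$-truncated values for which $A(1)\to A(0)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $A(0)=V$ be connected and $A(1)=\emptyset$.
Every $H_a$ is contractible, so $\Dag(A)$ consists of the subterminal local systems on $V$.
It is $[1]$ both for $V=*$ and for $V=BC_2$.

(2) Let $V$ be pointed and connected.
Let $A(0)=V$, and let $A(1)=R_1$ be the free orbit, mapping to the base point.
Then $B_0=V$ and $B_1=*$, and $p_*\iota_0\cC$ has fiber $\Map(\Omega V,\iota_0\cC)$.
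An object of $\Dag(A)$ is therefore an $(\infty,1)$-category $\cC$ together with a $\pi_1V$-stable subset of the set of homotopy classes $[\Omega V,\iota_0\cC]$.
This subset must surject onto $\pi_0\iota_0\cC$ under evaluation at the base point.
The mapping anima are the components of the functors that preserve these subsets.
So $\Dag(A)$ depends only on the anima $\Omega V$, its base component, and the action of $\pi_1V$ on it in the homotopy category.

Since $H^3(BC_2;\mathbb Z/2)=\mathbb Z/2$, there are two inequivalent connected $2$-types $V$ with $\pi_1=\pi_2=\mathbb Z/2$.
For both of them $\Omega V\simeq BC_2\amalg BC_2$, and the generator of $\pi_1V$ exchanges the components.
Any two self-equivalences of $BC_2$ are homotopic, so the two actions agree in the homotopy category.
\end{proof}

\subsection{Non-coordinate subgroups}

Let $n$ be finite, and let $G(j,l)\subseteq G$ consist of the elements supported in the coordinates $j+1,\dots,l$.
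A flagged $G$-dagger $(\infty,n)$-category in the sense of \cite[Definition~3.6]{FHJ} is an object of $\Fl_n$ with extra structure.
Each $\cC_j$ is a homotopy fixed point for $G(0,j)$, and each $\cC_j\to\cC_l$ is factored equivariantly through $(\iota_j\cC_l)^{hG(j,l)}$.
Our example is strict, so it does not depend on the coherences imposed among these factorizations.

\begin{proposition}\label{prop:noncoordinate}
Suppose that $G$ is not a product of coordinate factors.
Then there is no functor $\Theta_n\to\cK$ for which these objects form, over $\cP(\Theta_n)$, a full subcategory of $\cP(\cK)$ closed under limits.
\end{proposition}

\begin{proof}
We construct two morphisms $X\rightrightarrows Z$ whose equalizer in $\Seg_n$ does not lift to a $G$-dagger morphism into $X$.
This suffices, since restriction of presheaves preserves limits.

If $G(0,k)=G_k$ for every $k$, then $G$ contains the coordinates of each of its elements, contrary to our assumption.
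Choose $k<n$ such that $H=G(0,k)$ is a proper subgroup of $G_k$.
Let $D$ be the strict $k$-category underlying the free $k$-globe of type $A_G$.
It is free on a globular set whose $k$-dimensional generators are the elements of $G_k$.
The group $G$ acts strictly on $D$ with the prescribed variances, and it acts on $j$-cells through $G_j$.
Let $D'$ be obtained by doubling the generators in $G_k\setminus H$.
Then $H$ acts on $D'$, and the fold map $D'\to D$ has two $H$-equivariant sections, one for each copy.

Let $X$ be the flag $(\iota_jD)_j$, and let $Z$ be the same flag with its $k$th term replaced by $D'$.
Both are flagged $G$-dagger, since $G(j,l)$ acts as the identity on cells of dimension at most $j$.
The two sections give morphisms $X\rightrightarrows Z$.
The nerves are presheaves of sets, with $\rmN_nX=D$ and $(\rmN_nZ)|_{\Theta_k}=D'$.
Their equalizer is the subcategory $E\subseteq D$ on which the two sections agree.
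It has no non-identity invertible cells, so it is the top term of its own flag.
It contains the generators in $H$ and none of those in $G_k\setminus H$.
Hence it is not stable under $G$, and $E\to D$ cannot be made $G$-equivariant.
\end{proof}

\end{document}
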